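\documentclass[10pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Ho}{H^1_0(\Omega)}
\newcommand{\intom}{\int_\Omega}
\newcommand{\gmin}{\gamma_{\min}}
\newcommand{\gop}{\gamma\left(\frac{u^2+|\nabla u|^2}{2}\right)}

\begin{document}

\title{Nonhomogeneous quasilinear elliptic problems:\\
a short proof of the two-solution theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of L.~Jeanjean and V.D.~R\u{a}dulescu
on two non-negative solutions of a Dirichlet problem for Stuart's quasilinear
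operator, with a reaction of linear growth. One estimate, in the direction of
the first eigenfunction, shows both that the energy is unbounded from below and
that all its Palais-Smale sequences are bounded. By convexity, their weak
limits are critical points at the same level. Thus neither the monotonicity
trick nor any strong or pointwise convergence of gradients is needed, and
strict convexity can be relaxed to convexity.

\smallskip
\noindent{\bf Keywords}: quasilinear elliptic equation, mountain pass,
Palais-Smale sequence, convexity.

\smallskip\noindent
{\bf Mathematics Subject Classification:} 35J62, 35J20, 58E05.
\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\R^N$ is bounded and open, $\lambda_1$ is the first
eigenvalue of $-\Delta$ in $\Ho$, and $h\in L^2(\Omega)$ is non-negative.
Suppose for a moment that $\Omega$ is connected, and look at the linear problem
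\begin{equation}\label{linear}
-\Delta u+u=\lambda u+h\quad\mbox{in }\Omega,\qquad
u=0\quad\mbox{on }\partial\Omega .
\end{equation}
If $\lambda>1+\lambda_1$, testing with the first eigenfunction $\varphi_1>0$
shows that \eqref{linear} has no nontrivial non-negative solution.

The picture changes when the left-hand side is the operator
$$Su:=-\mbox{div}\left[\gop\nabla u\right]+\gop u ,$$
which originates in the study of guided waves in nonlinear optics.
C.A.~Stuart \cite{St} considered a class of non-increasing functions $\gamma$
for which $S$ is uniformly elliptic. He found two non-negative solutions of
$Su=\lambda u+h$ when $h$ is small and
$\gamma(\infty)(1+\lambda_1)<\lambda<\gamma(0)+\gamma(\infty)\lambda_1$.
L.~Jeanjean and V.D.~R\u{a}dulescu \cite{JR} weakened the assumptions on
$\gamma$ and treated the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
Su=f(u)+h&\mbox{in }\Omega,\\
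u=0&\mbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
with $f$ of sublinear or linear growth. Later work deals with the whole space
\cite{PW}, with concave-convex reactions \cite{QZ}, and with a fractional
analogue under a convexity assumption \cite{CQZ}.

The hard part is to find the second solution, at the mountain pass level, and
there are two obstacles. The first is to obtain a bounded Palais-Smale sequence.
In \cite{St} this is done by localizing the sequence. In \cite{JR} the energy is
embedded in a one-parameter family, the monotonicity trick of \cite{Je} is used
to solve almost all the perturbed problems, and their solutions are then shown
to be bounded. The second obstacle is to pass to the limit in $S$. For this
purpose \cite{JR} proves almost everywhere convergence of the gradients, using
strict convexity, and then strong convergence, using the Brezis-Lieb lemma
\cite{BL}.

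Our aim is to show that none of these constructions is necessary. We work with a
single functional and an arbitrary Palais-Smale sequence at the mountain pass
level, and its weak limit is the second solution.

\section{Main results}

We keep the labels of \cite{JR} for the hypotheses. The function
$f:[0,\infty)\to\R$ is always continuous with $f(0)=0$, and it is extended by
$0$ to $(-\infty,0)$. We put
$F(t)=\int_0^tf(s)\,ds$ and $\Gamma(t)=\int_0^t\gamma(s)\,ds$.
The following two conditions are in force in the whole paper.
\begin{itemize}
\item \textbf{(q1)} $\gamma$ is continuous on $[0,\infty)$ and
$0<\gmin\leq\gamma\leq\gamma_{\max}$ for some constants $\gmin,\gamma_{\max}$.
\item \textbf{(q2)} $t\mapsto\Gamma(t^2)$ is convex on $[0,\infty)$.
\end{itemize}

\subsection{Sublinear growth case}

Let $f=\nu g$ with $\nu>0$, let $G(t)=\int_0^tg(s)\,ds$, and consider the
conditions
\begin{itemize}
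\item \textbf{(g1)} $g(t)/t\to0$ as $t\to+\infty$,
\item \textbf{(g2)} $G(t_0)>0$ for some $t_0>0$,
\item \textbf{(g3)} $|g(t)|\leq L|t|$ for some $L>0$ and all $t\in\R$.
\end{itemize}

\begin{thm}\label{sub}
Assume $(q1)$, $(q2)$ and $(g1)$.
\begin{itemize}
\item[(i)] If $h\not\equiv0$, then \eqref{P} has a nontrivial non-negative
solution for every $\nu>0$.
\item[(ii)] Let $h\equiv0$. Under $(g2)$, there is a nontrivial non-negative
solution for all large $\nu$. Under $(g3)$, the only solution for small $\nu$
is $u=0$.
\end{itemize}
\end{thm}

This is \cite[Theorem 2.2]{JR}. Its proof there, by minimization, is already
short. We repeat it in Section \ref{secsub} only for completeness.

\subsection{Linear growth case}

Here the relevant conditions are
\begin{itemize}
\item \textbf{(q3)} $(q1)$ holds and the limit
$\gamma(\infty):=\lim_{t\to\infty}\gamma(t)$ exists,
\item \textbf{(f1)} $\limsup_{t\to0^+}f(t)/t<\gamma(0)+\gmin\lambda_1$,
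\item \textbf{(f2)} $\limsup_{t\to+\infty}f(t)/t^p=0$ for some $p\in(1,2^*-1)$,
\item \textbf{(f3)} $\liminf_{t\to+\infty}f(t)/t>\gamma(\infty)(1+\lambda_1)$,
\item \textbf{(f4)} $\limsup_{t\to+\infty}f(t)/t<+\infty$.
\end{itemize}

\begin{thm}\label{main}
Assume $(q2)$, $(q3)$ and $(f1)$.
\begin{itemize}
\item[(i)] If $(f2)$ holds and $\|h\|_2$ is small enough, then \eqref{P} has a
non-negative solution, which is nontrivial when $h\not\equiv0$.
\item[(ii)] If $(f3)$ and $(f4)$ hold and $\|h\|_2$ is small enough, then
\eqref{P} has two distinct non-negative solutions. Both are nontrivial when
$h\not\equiv0$, and at least one is nontrivial when $h\equiv0$.
\end{itemize}
\end{thm}

This contains the main theorem of Jeanjean and R\u{a}dulescu
\cite[Theorem 2.4]{JR}. In Part (ii) they also assume that
$t\mapsto\Gamma(t^2)$ is \emph{strictly} convex, which is their condition $(q4)$.

The proof of Part (ii) rests on two facts about the energy $\E$. The first
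(Lemma \ref{key}) is that, for some $\delta>0$,
$$\E'(u)\varphi_1\leq-\delta\intom|u|\varphi_1\,dx+o(\|u\|)
\qquad\mbox{as }\|u\|\to\infty .$$
The test function $\varphi_1$ is used in \cite[Proposition 5.6]{JR}, on
non-negative solutions of the perturbed problems. The asymptotic linearity of
$S$ appears, in sequential form, in \cite[Lemma 7.2]{St} and
\cite[Proposition 6.1]{JR}. Our point is that $u$ need not have a sign or solve
an equation. Indeed, once extended by zero, $f(t)$ lies above the line
$\gamma(\infty)(1+\lambda_1)t$ at both ends of the real axis. This is the
structure of problems of Ambrosetti-Prodi type \cite{AP,dFS}, for which such
estimates are classical.

The second fact (Lemma \ref{weak}) is that a weak limit of a Palais-Smale
sequence is a critical point at the same level. This is Minty's device
\cite{Mi}, in the form familiar from Szulkin's theory \cite{Sz}. For integrands
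that are not strictly convex, related arguments were used in a nonsmooth
framework by M.~Degiovanni \cite{De} and P.~Magrone \cite{Ma}. The case $w=u$ of
inequality \eqref{chain} below also occurs in \cite[Lemma 5.5]{JR}, as a step
towards strong convergence.

The functional, the sign argument and the splitting of $\Gamma$ in Lemma
\ref{sphere} are taken from \cite{JR}. The plan of finding a local minimum and a
mountain pass point is that of \cite{St}. So the ingredients are known, and what
we contribute is a shorter route through them.

\subsubsection*{Comments on the hypotheses}

The condition $f(0)=0$ is tacit in \cite{JR}, where it is used in the proof of
Lemma 3.1. It cannot be omitted. For $\gamma\equiv1$ and $\Omega=(0,\pi)$, the
function $f(t)=10t-1$ satisfies $(f1)$--$(f4)$. Yet for $h\equiv0$ the equation
$u''+9u=1$ has no solution in $\Ho$, as testing with $\sin3x$ shows.

Removing $(q4)$ does enlarge the class of operators. In the spirit of an example
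in \cite{Ma}, let $s\gamma(s^2/2)$ be equal to $2s$ on $[0,1]$, to $2$ on
$[1,2]$ and to $s$ on $[2,\infty)$. Then $(q2)$ and $(q3)$ hold, $(q4)$ fails,
and Theorem \ref{main}(ii) applies to $f(t)=\lambda t$ for
$1+\lambda_1<\lambda<2+\lambda_1$.

Finally, the proofs in \cite{JR} use $(f2)$ as a bound on $|f|$, and they use
$\varphi_1>0$, as on a connected set. We do the same in Section \ref{seclin}.
The Appendix removes both restrictions, so that Theorem \ref{main} is proved
exactly as stated.

\begin{notation}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $\|u\|=\|\nabla u\|_2$ for
that of $\Ho$, and $Du=(u,\nabla u)\in\R^{N+1}$. As usual
$u_\pm=\max\{\pm u,0\}$, and $2^*=2N/(N-2)$ if $N\geq3$, $2^*=\infty$ otherwise.
The letter $C$ denotes positive constants which may change from line to line.
\end{notation}

\section{Preliminaries}

A solution of \eqref{P} is a function $u\in\Ho$ such that, for every $v\in\Ho$,
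the product $f(u)v$ is integrable and
\begin{equation}\label{wf}
\intom\gamma\Big(\frac{|Du|^2}{2}\Big)Du\cdot Dv\,dx=\intom(f(u)+h)v\,dx .
\end{equation}
Note that $0$ is a solution only if $h\equiv0$. The energy is $\E=\Phi-K$, where
$$\Phi(u)=\intom\Gamma\Big(\frac{|Du|^2}{2}\Big)dx,\qquad
K(u)=\intom(F(u)+hu)\,dx .$$
Until the Appendix we suppose that
\begin{equation}\label{growth}
|f(t)|\leq C(1+|t|^p)\qquad\mbox{for some }p\in(1,2^*-1).
\end{equation}
This is automatic in Theorem \ref{sub} and in Theorem \ref{main}(ii).

By $(q1)$, \eqref{growth} and the continuity of Nemytskii operators, $\Phi$ and
$K$ are of class $C^1$ on $\Ho$, and the two sides of \eqref{wf} are $\Phi'(u)v$
and $K'(u)v$. Since $\Ho$ embeds compactly in $L^{p+1}(\Omega)$,
\begin{equation}\label{compact}
u_n\rightharpoonup u\quad\Longrightarrow\quad K(u_n)\to K(u)
\ \mbox{ and }\ K'(u_n)\to K'(u)\mbox{ strongly in }H^{-1}(\Omega).
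\end{equation}
By $(q1)$ and $(q2)$, $\Gamma(|\xi|^2/2)$ is an increasing convex function of
$|\xi|$, hence a convex function of $\xi\in\R^{N+1}$. So $\Phi$ is convex and
continuous. Consequently $\Phi$, and by \eqref{compact} also $\E$, is weakly
sequentially lower semicontinuous.

\begin{lem}\label{sign}
Every critical point $u$ of $\E$ is a non-negative solution of \eqref{P}.
\end{lem}

\begin{proof}
Since $f(u)u_-=0$ and $hu_-\geq0$, we have
$0=\E'(u)u_-\leq-\gmin\|u_-\|^2$.
\end{proof}

\begin{lem}\label{weak}
If $u_n\rightharpoonup u$ in $\Ho$ and $\E'(u_n)\to0$ in $H^{-1}(\Omega)$, then
$\E'(u)=0$ and $\E(u_n)\to\E(u)$.
\end{lem}

\begin{proof}
By \eqref{compact}, $\Phi'(u_n)=\E'(u_n)+K'(u_n)$ converges strongly to
$\ell:=K'(u)$. For any $w\in\Ho$, convexity gives
$\Phi(u_n)\leq\Phi(w)-\Phi'(u_n)(w-u_n)$. Hence
\begin{equation}\label{chain}
\Phi(u)\leq\liminf_{n\to\infty}\Phi(u_n)\leq\limsup_{n\to\infty}\Phi(u_n)
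\leq\Phi(w)-\ell(w-u).
\end{equation}
The outer terms show that $u$ minimizes $\Phi-\ell$. Thus $\Phi'(u)=\ell$, that
is, $\E'(u)=0$. The choice $w=u$ gives $\Phi(u_n)\to\Phi(u)$, and so
$\E(u_n)\to\E(u)$ by \eqref{compact}.
\end{proof}

From critical point theory we need only the mountain pass theorem of Ambrosetti
and Rabinowitz \cite{AR}, in its form without a compactness assumption
\cite[Theorem 2.2]{BN}.

\begin{thm}\label{MP}
Let $X$ be a Banach space, $I\in C^1(X,\R)$, $r>0$ and $\alpha\in\R$. Suppose
that $I(u)\geq\alpha$ whenever $\|u\|=r$, and that $\max\{I(0),I(e)\}<\alpha$
for some $e$ with $\|e\|>r$. Then there are a real number $c\geq\alpha$ and a
sequence $(u_n)\subset X$ with $I(u_n)\to c$ and $I'(u_n)\to0$ in $X^*$.
\end{thm}

\section{Sublinear growth case}\label{secsub}

\begin{proof}[Proof of Theorem \ref{sub}]
Fix $\nu>0$. By $(g1)$ we have $F(t)\leq\gmin t^2/2+C$, so
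$$\E(u)\geq\frac{\gmin}{2}\|u\|^2-C\|u\|-C .$$
Hence $\E$ has a global minimizer, which is a non-negative solution by Lemma
\ref{sign}. This proves (i).

Let $h\equiv0$ and assume $(g2)$. Choose $w_k\in C_c^\infty(\Omega)$ with
$0\leq w_k\leq t_0$ and $w_k\to t_0$ pointwise. Then
$\intom G(w_k)\,dx\to G(t_0)|\Omega|>0$. Fixing a large $k$, we get
$\E(w_k)=\Phi(w_k)-\nu\intom G(w_k)\,dx<0$ for all large $\nu$, and then the
minimizer is not $0$. Under $(g3)$, any solution satisfies
$\gmin\|u\|_2^2\leq\Phi'(u)u\leq\nu L\|u\|_2^2$, so it vanishes if
$\nu<\gmin/L$.
\end{proof}

\section{Linear growth case}\label{seclin}

We now prove Theorem \ref{main}. The two solutions will be told apart by the
sign of their energy.

\subsection{A local minimum of $\E$}

\begin{lem}\label{sphere}
Assume $(f1)$ and $(f2)$. There exist $r,\alpha,\eta>0$ such that
$\E(u)\geq\alpha$ whenever $\|u\|=r$ and $\|h\|_2\leq\eta$.
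\end{lem}

\begin{proof}
By $(f1)$ and the continuity of $\gamma$ at $0$, there is $\theta\in(0,\gmin)$
such that $f(t)-t\gamma(t^2/2)\leq\theta\lambda_1t$ for small $t\geq0$. By
$(f2)$, this holds for all $t\geq0$ once $Ct^p$ is added on the right.
Integrating, we get
$$F(t)-\Gamma(t^2/2)\leq\frac{\theta\lambda_1}{2}\,t^2+C|t|^{p+1},$$
which is also true for $t<0$, where $F=0$. Moreover
$\Gamma(|Du|^2/2)\geq\Gamma(u^2/2)+\gmin|\nabla u|^2/2$. The Poincar\'e and
Sobolev inequalities therefore give, with $C$ independent of $h$,
$$\E(u)\geq\frac{\gmin-\theta}{2}\|u\|^2-C\|u\|^{p+1}-C\|h\|_2\|u\| .$$
As $p>1$, it suffices to take first $r$ and then $\eta$ small.
\end{proof}

\begin{lem}\label{first}
Assume $(f1)$, $(f2)$ and $\|h\|_2\leq\eta$. Then \eqref{P} has a non-negative
solution $u_*$ with $\E(u_*)\leq0$.
\end{lem}

\begin{proof}
By weak lower semicontinuity, $\E$ has a minimizer $u_*$ on the ball
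$\{\|u\|\leq r\}$. Since $\E(u_*)\leq\E(0)=0<\alpha$, the point $u_*$ is
interior. So it is critical, and Lemma \ref{sign} applies.
\end{proof}

\subsection{The mountain pass geometry}

In Lemmas \ref{key} and \ref{bounded} we assume $(q3)$, $(f3)$ and $(f4)$. In
particular
\begin{equation}\label{lin}
|f(t)|\leq C(1+|t|),
\end{equation}
so $(f2)$ and \eqref{growth} hold. We also take $\Omega$ connected, so that
$\lambda_1$ has an eigenfunction $\varphi_1>0$.

\begin{lem}\label{key}
There exists $\delta>0$ such that
\begin{equation}\label{est}
\E'(u)\varphi_1\leq-\delta\intom|u|\varphi_1\,dx+o(\|u\|)
\qquad\mbox{as }\|u\|\to\infty .
\end{equation}
Moreover, $\E(t\varphi_1)\to-\infty$ as $t\to+\infty$.
\end{lem}

\begin{proof}
Put $\Lambda=\gamma(\infty)(1+\lambda_1)$, so that
$\gamma(\infty)\intom Du\cdot D\varphi_1\,dx=\Lambda\intom u\varphi_1\,dx$.
By $(q3)$, for each $\varepsilon>0$ there is $C_\varepsilon$ such that
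$|\gamma(|\xi|^2/2)-\gamma(\infty)|\,|\xi|\leq\varepsilon|\xi|+C_\varepsilon$
on $\R^{N+1}$. Hence
$$\Big|\Phi'(u)\varphi_1-\Lambda\intom u\varphi_1\,dx\Big|
\leq\big(\varepsilon\|Du\|_2+C_\varepsilon|\Omega|^{1/2}\big)\|D\varphi_1\|_2 .$$
Since $\varepsilon$ is arbitrary and $\intom h\varphi_1\,dx$ is a constant,
$$\E'(u)\varphi_1=\intom\big(\Lambda u-f(u)\big)\varphi_1\,dx+o(\|u\|).$$
For a small $\delta\in(0,\Lambda)$ we have $\Lambda t-f(t)\leq-\delta|t|+C$ on
all of $\R$. This follows from $(f3)$ when $t\geq0$, and from $f(t)=0$ when
$t<0$. This proves \eqref{est}. Taking $u=t\varphi_1$, we see that
$\frac{d}{dt}\E(t\varphi_1)\leq-\delta t\|\varphi_1\|_2^2+o(t)$, which gives the
last claim.
\end{proof}

\subsection{Boundedness of Palais-Smale sequences and proof of Theorem \ref{main}}

\begin{lem}\label{bounded}
Every sequence $(u_n)\subset\Ho$ with $\E'(u_n)\to0$ is bounded.
\end{lem}

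\begin{proof}
Otherwise, along a subsequence, $\|u_n\|\to\infty$ and, by Rellich's theorem,
$u_n/\|u_n\|\to v$ in $L^2(\Omega)$. Dividing \eqref{est} by $\|u_n\|$ and
passing to the limit, we obtain $\intom|v|\varphi_1\,dx\leq0$. So $v=0$, that
is, $\|u_n\|_2=o(\|u_n\|)$. Then \eqref{lin} yields
\begin{align*}
\gmin\|u_n\|^2\leq\Phi'(u_n)u_n&=\E'(u_n)u_n+\intom(f(u_n)+h)u_n\,dx\\
&\leq o(\|u_n\|)+C(1+\|u_n\|_2^2)=o(\|u_n\|^2),
\end{align*}
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The claims about nontriviality follow from the rest, because $0$ is not a
solution when $h\not\equiv0$. Under \eqref{growth}, Part (i) is Lemma
\ref{first}.

For Part (ii), let $\Omega$ be connected and $\|h\|_2\leq\eta$. By Lemmas
\ref{sphere} and \ref{key}, Theorem \ref{MP} applies to $\E$, with
$e=t\varphi_1$ and $t$ large. It gives a sequence with
$\E(u_n)\to c\geq\alpha$ and $\E'(u_n)\to0$. By Lemma \ref{bounded}, a
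subsequence converges weakly to some $u^*$. By Lemmas \ref{weak} and \ref{sign},
$u^*$ is a non-negative solution with $\E(u^*)=c>0$. It differs from the
solution $u_*$ of Lemma \ref{first}, since $\E(u_*)\leq0$.

The two remaining cases are covered by Propositions \ref{onesided} and
\ref{disconnected}.
\end{proof}

\section{Appendix}

\begin{prop}\label{onesided}
Theorem \ref{main}(i) holds without \eqref{growth}.
\end{prop}

\begin{proof}
By $(f2)$, the function $f_+$ satisfies \eqref{growth}. Let $\E_1$ be the
corresponding $C^1$ energy. Then $\E(u)=\E_1(u)+\intom F_2(u)\,dx$, where
$F_2(t)=\int_0^tf_-(s)\,ds\geq0$. This functional takes values in
$(-\infty,+\infty]$, and it is weakly sequentially lower semicontinuous by
Rellich's theorem and Fatou's lemma. The proof of Lemma \ref{sphere} used only
upper bounds on $f$. So, for $\|h\|_2\leq\eta$, there is a minimizer $u$ of $\E$
on the closed ball of radius $r$, with $\E(u)\leq0$ and $\|u\|<r$. Since
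$\E(u_+)\leq\E(u)$ and $\|u_+\|\leq\|u\|$, we may take $u\geq0$.

Given $0\leq v\in\Ho$, set
$$v_k=\min\{u+v,k\}-\min\{u,k\}=\min\{v,(k-u)_+\}.$$
Then $v_k\to v$ in $\Ho$ and $0\leq v_k\uparrow v$ almost everywhere. Where
$v_k\neq0$, both $u$ and $v_k$ are at most $k$. Hence $s\mapsto\E(u+sv_k)$ is
finite and differentiable. Its derivative at $0$ vanishes, which means that
$\E_1'(u)v_k=\intom f_-(u)v_k\,dx$. By monotone convergence, $f_-(u)v$ is
integrable and $\E_1'(u)v=\intom f_-(u)v\,dx$. This is \eqref{wf} for $v\geq0$,
and the general case follows by writing $v=v_+-v_-$.
\end{proof}

\begin{prop}\label{disconnected}
Theorem \ref{main}(ii) holds when $\Omega$ is not connected.
\end{prop}

\begin{proof}
Take an eigenfunction for $\lambda_1$, and a component $\omega$ of $\Omega$ on
which it is not identically zero. Since $\omega$ is open and closed in $\Omega$,
we have $\Ho=H^1_0(\omega)\oplus H^1_0(\Omega\setminus\omega)$. Thus both
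\eqref{P} and the eigenvalue problem split into independent problems on $\omega$
and on $\Omega\setminus\omega$. In particular, the first eigenvalue of $\omega$
is $\lambda_1$, and the hypotheses of Part (ii) hold on $\omega$. For small
$\|h\|_2$ we therefore have two distinct non-negative solutions on $\omega$.
Extend each of them to $\Omega\setminus\omega$ by the solution $u_*$ of Lemma
\ref{first}, whose proof did not use connectedness.
\end{proof}

\end{document}
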